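\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Bt}{\widetilde{\mathcal{B}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lcf}{\lbrack\!\lbrack}
\newcommand{\rcf}{\rbrack\!\rbrack}

\begin{document}

\title[Nonholonomic brackets on Lie affgebroids]{Nonholonomic brackets on
Lie affgebroids: general constraints and realization theorems}
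\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular nonholonomic system on a Lie affgebroid, with hyperregular
Lagrangian and affine constraints, is known to be governed by an almost
aff-Poisson bracket. We remove both the hyperregularity and the affinity
assumptions, and we prove the converse. The brackets produced by affine
constraints are characterized exactly. We also show that every
skew-symmetric algebroid is a nonholonomic restriction of a Lie algebroid,
which answers a question of Grabowski, de Le\'on, Marrero and Mart\'{\i}n
de Diego. With nonlinear constraints, every almost aff-Poisson bracket
occurs, together with any prescribed Hamiltonian section. Over a compact
$n$-manifold it is enough to constrain $71n^2$ copies of any non-spherical
rigid body. The order $n^2$ is optimal, and we determine all the metric Lie
algebras which may replace the rigid body.
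\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equations of a nonholonomic system can be written by means of a bracket
which, in general, violates the Jacobi identity. This observation goes back
to Eden \cite{Ed} and to van der Schaft and Maschke \cite{VM}, and it
underlies much of the work on reduction and Hamiltonization (see
\cite{Ba,GMMP,LLLM}).

The bracket has been constructed in settings of increasing generality.
Time-dependent systems on jet bundles were treated in \cite{CaLMM}, and
regular Lagrangians on Lie algebroids, with linear or nonlinear
constraints, in \cite{CoLMM}. Iglesias, Marrero, Mart\'{\i}n de Diego and
Sosa \cite{IMMS} combined time dependence and reduction by working on a Lie
affgebroid. Their main theorem \cite[Theorem 5.8]{IMMS} concerns a regular
system with a hyperregular Lagrangian and affine constraints. It states
that the constraint AV-bundle carries an almost aff-Poisson bracket which
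generates the dynamics.

For Lagrangians of mechanical type, the bracket was later described by a
skew-symmetric algebroid, obtained by projecting the bracket of a Lie
algebroid onto the constraint subbundle \cite{GLMM,LMM}. This description
was extended to affine constraints in \cite{BMMP} and to gyroscopic terms
in \cite{GMMP}, and it was identified with Eden's in \cite{LLLM}. Equations
of motion on algebroids, with no regularity assumption, may be found in
\cite{GG}.

All these results lead from a system to a bracket, and they do not tell us
which brackets appear. For linear brackets this question was raised by
Grabowski, de Le\'on, Marrero and Mart\'{\i}n de Diego
\cite[Section 4]{GLMM}. They showed that every skew-symmetric algebroid
with zero anchor appears, and they left the general characterization open.

Our purpose is to extend the theorem of \cite{IMMS} and to turn it into a
characterization. We prove the following.
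\begin{enumerate}
\item The theorem holds for every regular system, even if the Lagrangian is
singular and the constraints are nonlinear (Theorem \ref{bracket}).
\item In the original setting of \cite{IMMS}, a bracket occurs if and only
if it satisfies two elementary conditions involving functions on the base
(Theorem \ref{affine}). Moreover, \emph{every} skew-symmetric algebroid
occurs (Theorem \ref{skew}). An example in \cite{GLMM} asserts the
contrary; Remark \ref{discrepancy} identifies the extra assumption used
there.
\item With nonlinear constraints, \emph{every} almost aff-Poisson bracket
occurs, with any Hamiltonian section, and one free system suffices for all
manifolds of a given dimension (Theorem \ref{universal}).
\end{enumerate}
Thus, a bracket is nonholonomic if and only if it is almost aff-Poisson.
The first item adapts the symplectic subbundle method of
\cite{BS,CoLMM,IMMS}; the other two are the main contribution. The last one
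uses Nash's embedding theorem \cite{Na}, which was applied to a different
universality problem in dynamics by Tao \cite{Ta1}.

Section 2 fixes the notation. In Section 3, we characterize the regular
systems. In Section 4, we construct their bracket and discuss the Jacobi
identity. Sections 5 and 6 contain the realization theorems for affine and
for nonlinear constraints. Examples are given in Section 7, and Section 8
collects the conclusions.

\section{Lie affgebroids and almost aff-Poisson brackets}

We follow the conventions of \cite[Section 2]{IMMS}, where the facts on Lie
affgebroids recalled below may be found. Manifolds are second countable and
have no boundary, and all objects are smooth.

\subsection{Lie affgebroids and prolongations}
A Lie affgebroid $\tau:\A\to M$ is the level set $1_\A^{-1}\{1\}$ of a
nowhere vanishing $1$-cocycle $1_\A$ on a Lie algebroid
$(\At,\lcf\cdot,\cdot\rcf,\rho)$, its bidual. It is modelled on
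$V=\ker 1_\A$, and $\A^+=\At^*$ is the bundle of affine functions on $\A$.
A Lie algebroid $E$ is a Lie affgebroid with bidual $\R\times E$, where
\[
\lcf(f,X),(g,Y)\rcf=(\rho(X)g-\rho(Y)f,\lcf X,Y\rcf),\qquad
\rho(f,X)=\rho(X).
\]
If $\g$ is the Lie algebra of a Lie group $G$, the Atiyah algebroid of
$M\times G$ is $TM\times\g$. Its anchor is the first projection and its
bracket is
\begin{equation}\label{atiyah}
\lcf(u,\zeta),(u',\zeta')\rcf=([u,u'],\,u(\zeta')-u'(\zeta)+[\zeta,\zeta']).
\end{equation}

For a surjective submersion $p:P\to M$, the prolongation
\[
\T P=\{(c,v)\in\At\times TP:\rho(c)=Tp(v)\}
\]
is a Lie algebroid over $P$. Its anchor is $(c,v)\mapsto v$, and the
bracket of projectable sections is computed componentwise. We denote its
differential by $d$. The elements $(0,v)$ are called \emph{vertical}. The
section $\phi_0(c,v)=1_\A(c)$ is closed. A map $j:P\to P'$ over the
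identity of $M$ induces a Lie algebroid morphism $\T j(c,v)=(c,Tj(v))$, and
we write $j^*$ for the corresponding pull-back.

On $\T\A^+$ we have the Liouville section
$\lambda_{\At}(\varphi)(c,v)=\langle\varphi,c\rangle$ and the symplectic
section $\Omega_{\At}=-d\lambda_{\At}$. If vertical vectors are identified
with elements $w\in\A^+_x$, then
\begin{equation}\label{vert}
\Omega_{\At}((c,v),(0,w))=\langle w,c\rangle .
\end{equation}
For $F\in C^\infty(\A^+)$, define $\eta_F$ by $i_{\eta_F}\Omega_{\At}=dF$.
By \eqref{vert}, the first component of $\eta_F$ is the fibre derivative of
$F$. The Poisson bracket $\{F,F'\}=\Omega_{\At}(\eta_F,\eta_{F'})$
satisfies
\begin{equation}\label{linear}
\{f,g\}=0,\qquad\{f,X^\ell\}=\rho(X)f,\qquad
\{X^\ell,Y^\ell\}=-\lcf X,Y\rcf^\ell .
\end{equation}
Here $f,g\in C^\infty(M)$, and $X^\ell$ is the linear function defined by
$X\in\Gamma(\At)$. Functions pulled back from $M$ are called \emph{basic}.

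\subsection{Almost aff-Poisson brackets}
An AV-bundle $Z\to N$ is an affine bundle modelled on $N\times\R$. An
\emph{almost aff-Poisson bracket} on it is a skew-symmetric bi-affine map
$\Gamma(Z)\times\Gamma(Z)\to C^\infty(N)$ such that the linear part of each
map $\{h',\cdot\}$ is a vector field, the Hamiltonian vector field of $h'$.
If a section $h$ is fixed, these brackets are exactly the maps
\begin{equation}\label{pair}
\{h+f,h+g\}=R(g)-R(f)+\pi(df,dg),\qquad f,g\in C^\infty(N),
\end{equation}
where $R$ is any vector field and $\pi$ is any bivector field on $N$. We
call $(R,\pi)$ the \emph{pair} of the bracket and the section $h$.

Identify $Z$ with $N\times\R$ so that $h$ is the zero section, and let $s$
be the coordinate on $\R$. The same data are then given by a bivector field
on $Z$ invariant under translations in $s$, namely
\[
\{f,g\}=\pi(df,dg),\qquad \{f,s\}=R(f).
\]
One recovers \eqref{pair} by assigning the function $f-s$ to the section
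$h+f$. We will use both descriptions. The bracket is aff-Poisson if and
only if this bivector field is Poisson \cite{GGU}.

\subsection{The Lagrangian formalism}
Let $L:\A\to\R$ be any function, and let $W_a$ be its fibre Hessian at
$a\in\A_x$, a symmetric bilinear form on $V_x$. The extended Legendre
transformation $Leg_L:\A\to\A^+$ sends $a$ to the first order Taylor
polynomial of $L_{|\A_x}$ at $a$. Its derivative at $a$ in the direction
$u\in V_x$ is the linear form $c\mapsto W_a(u,c-1_\A(c)a)$ on $\At_x$. The
Poincar\'e--Cartan sections are $\Theta_L=Leg_L^*\lambda_{\At}$ and
$\Omega_L=-d\Theta_L$. Thus, \eqref{vert} gives
\begin{equation}\label{vertL}
\Omega_L(a)((c,v),(0,u))=W_a(u,c-1_\A(c)a).
\end{equation}
For $(a,v)\in\T_a\A$, the Euler--Lagrange operator is
\[
\delta L(v)(c)=\Omega_L((a,v),(c,w)),\qquad (c,w)\in\T_a\A .
\]
By \eqref{vertL}, it does not depend on $w$, and for $u,u'\in V_x$ we have
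\begin{equation}\label{EL}
\delta L(v)(a)=0,\qquad \delta L(v+u)(u')=\delta L(v)(u')-W_a(u,u').
\end{equation}

\section{Lagrangian systems with general constraints}

A \emph{constrained system} is a pair $(L,\B)$, where $L$ is any Lagrangian
and $\B\subset\A$ is a submanifold such that $\tau:\B\to M$ is a surjective
submersion. For $b\in\B_x$, we put
\[
U_b=T_b(\B_x)\subset V_x,\qquad D_b=\R b\oplus U_b\subset\At_x .
\]
If $\B$ is an affine subbundle, then $D_b$ is the fibre $\Bt_x$ of its
bidual. The Lagrange--d'Alembert equations at $b$, with Chetaev's rule for
the reaction forces, are
\begin{equation}\label{LdA}
v\in T_b\B,\qquad T\tau(v)=\rho(b),\qquad \delta L(v)_{|D_b}=0 .
\end{equation}
If $\B$ is locally given by $\Psi^a(x,y)=0$, they say that the curve stays
in $\B$, that $\dot x^i=\rho^i_0+\rho^i_\alpha y^\alpha$, and that
\begin{equation}\label{LdAloc}
\frac{d}{dt}\frac{\partial L}{\partial y^\alpha}
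-\rho^i_\alpha\frac{\partial L}{\partial x^i}
-(C^\gamma_{0\alpha}+C^\gamma_{\beta\alpha}y^\beta)
\frac{\partial L}{\partial y^\gamma}
=-\lambda_a\frac{\partial\Psi^a}{\partial y^\alpha}.
\end{equation}
Here the structure functions refer to a local basis $\{e_0,e_\alpha\}$ with
$e_0$ in $\A$ and $e_\alpha$ in $V$. For affine constraints these are the
equations of \cite{IMMS}.

\begin{definition}
The system $(L,\B)$ is regular if \eqref{LdA} has exactly one solution
$v=R_{nh}(b)$ for every $b\in\B$.
\end{definition}

The Legendre image of $\B$ need not be a submanifold. We therefore use the
AV-bundle $\B^+=\B\times\R\to\B$, its zero section $h$, and the map
\[
j:\B^+\to\A^+,\qquad j(b,s)=Leg_L(b)+s1_\A .
\]
Since $j^*\lambda_{\At}=\Theta_L+s\phi_0$, the closed $2$-section
$\Omega=j^*\Omega_{\At}$ of $\T\B^+$ is
\begin{equation}\label{Omega}
\Omega=\Omega_L-ds\wedge\phi_0 .
\end{equation}
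We also consider the vector subbundle $H^+\subset\T\B^+$ with fibres
\[
H^+_{(b,s)}=\{(c,v)\in\T_{(b,s)}\B^+ : c\in D_b\}.
\]

\begin{theorem}\label{regular}
For any constrained system, the following conditions are equivalent:
\begin{enumerate}
\item $(L,\B)$ is regular;
\item $W_b$ is nondegenerate on $U_b$, for all $b\in\B$;
\item $\Omega$ is nondegenerate on $H^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
$[(1)\Leftrightarrow(2)]$ The first two conditions in \eqref{LdA} define a
nonempty affine space modelled on $U_b$. By \eqref{EL}, the third one asks
for a zero of an affine map from this space to $U_b^*$, whose linear part
is $-W_b$ restricted to $U_b$.

$[(2)\Leftrightarrow(3)]$ The vertical elements of $H^+_{(b,s)}$ are the
pairs $(u,\sigma)\in U_b\times\R$. They form an isotropic subspace of half
the dimension, with quotient $D_b$. Hence (3) holds if and only if the
induced pairing between $D_b$ and $U_b\times\R$ is nondegenerate. For
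$c=tb+u'$, with $u'\in U_b$, this pairing is
\begin{equation}\label{pairing}
\langle Tj(u,\sigma),c\rangle=W_b(u,u')+\sigma t ,
\end{equation}
and the result follows.
\end{proof}

When $W$ is invertible, (2) is equivalent to the nondegeneracy of $W^{-1}$
on the annihilator of $U_b$. This is the criterion of
\cite[Theorem 4.3]{IMMS}.

\section{The nonholonomic bracket}

\subsection{Construction of the bracket}
Let $(L,\B)$ be regular. For $F\in C^\infty(\B^+)$, there is a unique
section $\xi_F$ of $H^+$ such that
\[
\lambda_F=i_{\xi_F}\Omega-dF
\]
vanishes on $H^+$. We define
\[
\{F,F'\}_{nh}=\Omega(\xi_F,\xi_{F'})=dF(\xi_{F'}).
\]
For $X\in\Gamma(\At)$, we write $\widehat X=X^\ell\circ j$.

\begin{theorem}\label{bracket}
Let $(L,\B)$ be any regular constrained system.

$a)$ $\{\cdot,\cdot\}_{nh}$ is an almost aff-Poisson bracket on
$\B^+\to\B$.

$b)$ $R_{nh}$ is smooth, and it is the Hamiltonian vector field of $h$.

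$c)$ Let $z=(b,s)$ lie over $x\in M$. If $f,g$ are basic and
$X(x),Y(x)\in D_b$, then at $z$
\begin{equation}\label{relations}
\{f,g\}_{nh}=0,\qquad\{f,\widehat X\}_{nh}=\rho(X)f,\qquad
\{\widehat X,\widehat Y\}_{nh}=-\langle j(z),\lcf X,Y\rcf(x)\rangle .
\end{equation}
These relations determine the bracket.

$d)$ If $L$ is hyperregular and $\B$ is an affine subbundle, then $j$
identifies the bracket and the section $h$ with those of
\cite[Theorem 5.8]{IMMS}.
\end{theorem}

\begin{proof}
$a)$ Since $\xi_F(z)$ depends linearly on the differential of $F$ at $z$,
the bracket is given by a bivector field. Translations in $s$ preserve
$H^+$ and, by \eqref{Omega}, they preserve $\Omega$. So the bivector field
is invariant.

$b)$ Let $\xi=(b,(R_{nh}(b),0))\in H^+_z$. From \eqref{Omega} we get
$i_\xi\Omega=i_\xi\Omega_L+ds$, and $i_\xi\Omega_L$ vanishes on $H^+_z$ by
\eqref{LdA}. Hence $\xi=\xi_s(z)$. It follows that $R_{nh}$ is smooth and
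that $\{f,s\}_{nh}=R_{nh}(f)$ for $f\in C^\infty(\B)$.

$c)$ Let $F\in C^\infty(\A^+)$ have its fibre derivative at $j(z)$ in
$D_b$, and put
\[
n_F=\eta_F(j(z))-\T j(\xi_{F\circ j}(z)).
\]
Then $n_F$ is $\Omega_{\At}$-orthogonal to $\T j(H^+_z)$, and its first
component lies in $D_b$. Testing against vertical elements and using the
nondegeneracy of \eqref{pairing}, we see that this component is zero. If
$F'$ is another such function, then $\Omega_{\At}(n_F,n_{F'})=0$ by
\eqref{vert}. Expanding $\Omega_{\At}(\eta_F,\eta_{F'})$, we obtain
\[
\{F,F'\}(j(z))=\{F\circ j,F'\circ j\}_{nh}(z).
\]
Now \eqref{relations} follows from \eqref{linear}.

The restriction of the differential of $\widehat X$ to the vertical vectors
at $z$ is the pairing \eqref{pairing} with $X(x)$. Therefore
$X(x)\mapsto[d\widehat X(z)]$ is an isomorphism
\begin{equation}\label{iso}
D_b\longrightarrow T^*_z\B^+/T_x^*M .
\end{equation}
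In particular, the differentials of the functions in \eqref{relations} span
$T_z^*\B^+$.

$d)$ In this case $j$ is an isomorphism onto the constraint AV-bundle of
\cite{IMMS}, and it takes $h$ to the Hamiltonian section. The subbundle
called $H^+$ there consists of the elements tangent to that AV-bundle whose
first component is in $\Bt$, so it is $\T j(H^+)$. The bracket of
\cite{IMMS} evaluates $\Omega_{\At}$ on the symplectic projections of the
sections $\eta_F$ onto this subbundle. These projections are the sections
$\T j(\xi_{F\circ j})$.
\end{proof}

\begin{remark}
Part $c)$ extends the descriptions of the bracket in
\cite{GMMP,LLLM,LMM}. Regularity cannot be omitted from it. Indeed, suppose
that $\rho$ is injective on $V$ and that some bivector field satisfies
\eqref{relations}. Let $X(x)=u$ be in the kernel of $W_b$ on $U_b$. By
\eqref{pairing}, $\widehat X$ has the same differential at $z$ as some
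basic function $f$. Then $\rho(u)g=\{g,f\}(z)=0$ for all basic $g$, so
$u=0$.\hfill$\diamondsuit$
\end{remark}

\subsection{The Jacobi identity}
For sections $\xi,\xi'$ of $H^+$, let $\K(\xi,\xi')$ be the class of
$\lcf\xi,\xi'\rcf$ in $\T\B^+/H^+$. It is tensorial in $\xi$ and $\xi'$.
For linear constraints on a tangent bundle, a formula of the following type
is given in \cite{Ba}, and the criterion is that of \cite{VM}.

\begin{proposition}\label{jacobi}
For any regular system,
\begin{equation}\label{jacobiator}
\sum_{\rm cyclic}\{\{F_1,F_2\}_{nh},F_3\}_{nh}
=\sum_{\rm cyclic}\lambda_{F_3}(\K(\xi_{F_1},\xi_{F_2})).
\end{equation}
Moreover, $\K=0$ if and only if $\B$ coincides, near each of its points,
with an affine subbundle whose bidual is a Lie subalgebroid. In that case
the bracket is aff-Poisson. The converse holds when $\rho$ is injective on
$\At$, as it is for a jet bundle.
\end{proposition}

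\begin{proof}
Let $\mathcal J$ be the left-hand side of \eqref{jacobiator}. The equation
$d\Omega(\xi_{F_1},\xi_{F_2},\xi_{F_3})=0$ reads
\[
\mathcal J+\sum_{\rm cyclic}(dF_3+\lambda_{F_3})
(\lcf\xi_{F_1},\xi_{F_2}\rcf)=0 .
\]
We have
\[
dF_3(\lcf\xi_{F_1},\xi_{F_2}\rcf)
=\{\{F_3,F_2\}_{nh},F_1\}_{nh}-\{\{F_3,F_1\}_{nh},F_2\}_{nh},
\]
whose cyclic sum is $-2\mathcal J$. This proves \eqref{jacobiator}.

In a suitable basis $\{e_0,e_A,e_a\}$, write $\B$ locally as a graph
$y^a=\psi^a(x,y^A)$ over a product of balls. Take a section of $H^+$ with
first component $e_A+(\partial\psi^a/\partial y^A)e_a$. The bracket of
$(0,\partial/\partial y^B)$ with it has first component
$(\partial^2\psi^a/\partial y^A\partial y^B)e_a$, which lies in $D$ only if
it is zero. So $\K=0$ forces $\psi^a$ to be affine in the $y^A$. For an
affine constraint, $H^+$ is generated by projectable sections over sections
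of $\Bt$. Hence $\K=0$ if and only if $\Gamma(\Bt)$ is closed under the
bracket.

Finally, if $\rho$ is injective, so is the anchor of $\T\B^+$, and it
identifies $H^+$ with the characteristic distribution of the bracket. This
distribution is involutive when the bracket is Poisson.
\end{proof}

\section{Realization by affine constraints}

\subsection{Characterization of the brackets}
Let $\B\to M$ be an affine bundle modelled on $U$, with no further
structure, and let $l:\B\to\R$ have nondegenerate fibre Hessian. For
$X\in\Gamma(\Bt)$, define a function on $\B^+=\B\times\R$ by
\[
\widehat X(b,s)=\langle Leg_l(b)+s1_\B,X\rangle .
\]
Suppose that $\B$ is embedded as an affine subbundle of a Lie affgebroid
$\A\to M$, and that $L:\A\to\R$ extends $l$. Then $(L,\B)$ is regular by
Theorem \ref{regular}, and $\widehat X$ has the same meaning as in Section
4. We call $(\A,L)$ an \emph{affine realization} of the resulting bracket
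on $\B^+$. Every system considered in \cite[Theorem 5.8]{IMMS} is of this
form.

We say that a Lagrangian is \emph{mechanical} if on each fibre it is a
polynomial of degree at most two with positive definite Hessian.

We will use the decomposition $\so(\nu+1)=\pp\oplus\kk$, where
$\kk=\so(\nu)$ and $\pp\cong\R^\nu$ consists of the matrices supported in
the last row and column. The commutator induces an isomorphism
\begin{equation}\label{pk}
\wedge^2\pp\longrightarrow\kk .
\end{equation}

\begin{theorem}\label{affine}
Let $\{\cdot,\cdot\}$ be an almost aff-Poisson bracket on $\B^+$.

$a)$ It has an affine realization with hyperregular Lagrangian if and only
if
\begin{equation}\label{conditions}
\{f,g\}=0\quad\mbox{and}\quad\{f,\widehat X\}\mbox{ is basic},
\end{equation}
for all basic $f,g$ and all $X\in\Gamma(\Bt)$.

$b)$ Suppose that $l$ is mechanical. There is an affine realization with
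mechanical Lagrangian if and only if \eqref{conditions} holds and
$\{\widehat X,\widehat Y\}$ is a fibrewise affine function on $\B$ for all
$X,Y\in\Gamma(\B)$.

In both cases one may take $\A=TM\times\g$, where $\g$ is the Lie algebra
of a compact Lie group.
\end{theorem}

\begin{proof}
The necessity of \eqref{conditions} follows from \eqref{relations}. If
$X,Y\in\Gamma(\B)$, then $\lcf X,Y\rcf\in\Gamma(V)$. So
$-\{\widehat X,\widehat Y\}_{nh}$ is the fibre derivative of $L$ in the
direction $\lcf X,Y\rcf$, which is fibrewise affine if $L$ is mechanical.
We now assume \eqref{conditions} and prove sufficiency.

\emph{The embedding.} The expression $\{f,\widehat X\}$ is a derivation in
$f$. It is $C^\infty(M)$-linear in $X$, because basic functions commute.
Hence $\{f,\widehat X\}=\rho_\B(X)f$ for a vector bundle map
$\rho_\B:\Bt\to TM$. For $\nu$ large, choose an injective vector bundle map
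$e:\Bt\to M\times\pp$. Put
\[
\A=TM\times\so(\nu+1),\qquad
\iota:\Bt\to\At=\R\times\A,\quad\iota X=(1_\B(X),\rho_\B X,eX).
\]
The map $\iota$ embeds $\B$ as an affine subbundle of
$TM\times\pp\subset\A$. By \eqref{atiyah},
\begin{equation}\label{kcomp}
pr_\kk\lcf\iota X,\iota Y\rcf=[eX,eY].
\end{equation}

\emph{A family of Lagrangians.} Choose a complement $U'$ of $\iota(U)$ in
$TM\times\pp$, and metrics on $U'$ and $\kk$. Given $S:\B\to\kk^*$ and a
positive $\kappa\in C^\infty(M)$, define
\[
L_S(\iota b+u'+\zeta)=l(b)+\tfrac12|u'|^2+\langle S(b),\zeta\rangle
+\tfrac12\kappa|\zeta|^2,\qquad u'\in U',\ \zeta\in\kk .
\]
This function extends $l$. Denote its nonholonomic bracket by
$\{\cdot,\cdot\}_S$. Along $\B$ we have $Leg_{L_S}=Leg_{L_0}+S\circ pr_\kk$,
and neither side depends on $\kappa$. By \eqref{relations} and
\eqref{kcomp},
\begin{equation}\label{change}
\{\widehat X,\widehat Y\}_S=\{\widehat X,\widehat Y\}_0
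-\langle S,[eX,eY]\rangle .
\end{equation}
Moreover, $\{\cdot,\cdot\}_S$ agrees with $\{\cdot,\cdot\}$ on the pairs
$(f,g)$ and $(f,\widehat X)$, hence whenever one argument is basic.

\emph{The choice of $S$.} The bivector field of
$\{\cdot,\cdot\}-\{\cdot,\cdot\}_0$ vanishes on $T^*M$. By \eqref{iso},
there are forms $\gamma_{(b,s)}\in\wedge^2\Bt_x^*$, depending smoothly on
$(b,s)$, such that
\[
\{\widehat X,\widehat Y\}-\{\widehat X,\widehat Y\}_0=\gamma(X,Y).
\]
They do not depend on $s$, since both brackets are invariant and a
translation changes $\widehat X$ by a basic function. By \eqref{pk}, the
bundle map $X\wedge Y\mapsto[eX,eY]$ is injective. So its transpose has a
smooth linear right inverse. Applying this inverse to $-\gamma$, we obtain
$S$ with $\langle S,[eX,eY]\rangle=-\gamma(X,Y)$. By \eqref{change},
$\{\cdot,\cdot\}_S=\{\cdot,\cdot\}$.

\emph{The mechanical case.} Under the hypotheses of $b)$, $L_0$ is
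mechanical. Thus $\gamma(X,Y)$ is fibrewise affine for $X,Y\in\Gamma(\B)$.
These sections span $\Bt$, so $\gamma$ and $S$ are fibrewise affine. If
$S'$ is the linear part of $S$, the Hessian of $L_S$ is the quadratic form
\[
W^l(u,u)+|u'|^2+2\langle S'u,\zeta\rangle+\kappa|\zeta|^2,
\]
where $W^l$ is the Hessian of $l$. It is positive definite for
$\kappa=1+\|S'\|^2$, with the Hilbert--Schmidt norm defined by $W^l$. This
proves $b)$.

\emph{Hyperregularity.} In general, choose an injective vector bundle map
$i:\A\to M\times\R^q$. Let $\A'=TM\times(\so(\nu+1)\oplus\R^q)$, with
$\R^q$ central, and put
\[
L'(a,w)=L_S(a)+\langle i(a),w\rangle+\tfrac12|w^\perp|^2 ,
\]
where $w^\perp$ is the component of $w$ orthogonal to $i(\A_x)$. The fibre
derivative of $L'$ is
\[
(a,w)\mapsto\Big(\frac{\partial L_S}{\partial a}(a)+i^*w,\;
i(a)+w^\perp\Big).
\]
The second entry determines $a$ and $w^\perp$, and then the first one
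determines $w-w^\perp$. This gives a smooth global inverse, so $L'$ is
hyperregular. Embed $\B$ in $\{w=0\}$. Along $\B$, the covector $Leg_{L'}$
restricts to $Leg_{L_S}$ on $\At$, and brackets of sections of $\Bt$ lie in
$\At$. By \eqref{relations}, the nonholonomic bracket is unchanged. This
proves $a)$.
\end{proof}

\subsection{Skew-symmetric algebroids}
A \emph{skew-symmetric algebroid} (a quasi-Lie algebroid in \cite{GLMM}) is
a vector bundle $D\to M$ with an anchor $\rho_D$ and a skew-symmetric
bracket $[\cdot,\cdot]_D$ satisfying the Leibniz rule. If $D$ is a
subbundle of a Lie algebroid $E$ and $P:E\to D$ is a projection, then
$P\lcf X,Y\rcf$ and the restricted anchor define such a structure. It is
called the \emph{nonholonomic restriction} of $E$ along $P$.

The case of zero anchor in the next theorem was proved in
\cite[Section 4]{GLMM}, by storing the bracket in the centre of a $2$-step
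nilpotent Lie algebra. In our construction $\kk$ plays that role.

\begin{theorem}\label{skew}
Every skew-symmetric algebroid $D\to M$ is a nonholonomic restriction of
$TM\times\so(\nu+1)$, for any $\nu$ such that $D$ embeds in
$M\times\R^\nu$. Any bundle metric on $D$ extends to a bundle metric for
which the projection is orthogonal.
\end{theorem}

\begin{proof}
Let $e:D\to M\times\pp$ be injective and put $\iota X=(\rho_DX,eX)$. Choose
a left inverse $P_0$ of $\iota$ which vanishes on $\kk$. Since $\iota$
preserves the anchors, the difference
$[X,Y]_D-P_0\lcf\iota X,\iota Y\rcf$ is $C^\infty(M)$-bilinear. By
\eqref{pk}, it equals $P_1[eX,eY]$ for some bundle map
$P_1:M\times\kk\to D$. Let $P=P_0+P_1\circ pr_\kk$. Then $P\iota=Id$ and,
by \eqref{atiyah}, $P\lcf\iota X,\iota Y\rcf=[X,Y]_D$. Finally, choose any
metric on $\ker P$ and declare $\ker P$ orthogonal to $\iota(D)$.
\end{proof}

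\begin{remark}\label{discrepancy}
The example at the end of \cite[Section 4]{GLMM} asserts that a bracket on
$D=TM$ with identity anchor, other than the Lie bracket, is not a
nonholonomic restriction. Its argument uses the equality
$\rho_E\lcf X,Y\rcf=\rho_D(P\lcf X,Y\rcf)$. This holds if
$\ker P\subset\ker\rho_E$. However, that condition is not part of the
definition, and it fails for every proper distribution in a tangent bundle.
So the example only excludes projections which preserve the anchor.

Here is a direct check. Let $M=\R^2$ and let $[\partial_1,\partial_2]_D=C$
be any vector field. In $E=TM\times\R$, put
$\iota\partial_1=(\partial_1,0)$ and $\iota\partial_2=(\partial_2,x^1)$.
The bracket of these sections is $(0,1)$, which completes them to a basis.
The projection with $P(0,1)=C$ gives $[\cdot,\cdot]_D$.
\hfill$\diamondsuit$
\end{remark}

\section{Realization by nonlinear constraints}

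\subsection{Constraints on a metric Lie algebra}
Let $\g$ be a real Lie algebra of finite dimension with a Euclidean inner
product, and put
\[
T(x,y,z)=\langle x,[y,z]\rangle .
\]
The inner product is \emph{ad-invariant} if $T$ is alternating. Following
\cite{GGO}, it is \emph{cyclic} if the cyclic sum $\mathfrak ST$ vanishes.
We regard the orthogonal direct sum $\g^k$ as a Lie affgebroid over a
point, with
\begin{equation}\label{free}
L(y)=\tfrac12\langle y,y\rangle=\tfrac12\sum_{i=1}^k|y_i|^2 ,
\end{equation}
and we also write $T$ for the trilinear form of $\g^k$.

Let $N$ be a manifold of dimension $n\geq1$. A pair $(R,\pi)$ on $N$ is
\emph{realized} in $\g^k$ if there is an embedding $y:N\to\g^k$ such that
$(L,y(N))$ is regular and $(R,\pi)$ is the pair of its bracket and its
section $h$. By \eqref{pair}, realizing all pairs means realizing all
almost aff-Poisson brackets over $N$, with all Hamiltonian sections.

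To any map $y:N\to\g^k$ we attach the \emph{triple}
$(\G_y,\alpha_y,\beta_y)$ given by
\begin{gather*}
\G_y(u,v)=\langle dy(u),dy(v)\rangle,\\
\alpha_y(u)=T(y,y,dy(u)),\qquad \beta_y(u,v)=T(y,dy(u),dy(v)).
\end{gather*}
Triples add under direct sums of maps. Differentiating, and writing $u$ for
$dy(u)$, we get
\begin{equation}\label{differentials}
d\alpha_y(u,v)=3\beta_y(u,v)-\mathfrak ST(y,u,v),\qquad
d\beta_y(u,v,w)=\mathfrak ST(u,v,w).
\end{equation}

\begin{lemma}\label{triple}
An embedding $y$ realizes $(R,\pi)$ if and only if
\begin{equation}\label{target}
\alpha_y=\G_y(R,\cdot),\qquad\beta_y(u,v)=-\pi(\G_yu,\G_yv).
\end{equation}
The same holds if the inner product is replaced by its negative on some
copies of $\g$, provided that $\G_y$ is nondegenerate.
\end{lemma}

\begin{proof}
The system is regular by Theorem \ref{regular}. Equation \eqref{LdAloc}
reads $\langle\dot y,u\rangle=\langle y,[y,u]\rangle$ for all $u$ tangent
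to the constraint. This is the first condition. Regard tangent vectors
$u,v$ at a point of the constraint as constant sections. Then
$\widehat u=\langle y,u\rangle$ has differential $\G_yu$ at that point, and
\eqref{relations} gives
$\{\widehat u,\widehat v\}_{nh}=-\langle y,[u,v]\rangle$ there. This is the
second condition.
\end{proof}

The right-hand sides of \eqref{target} depend on the metric induced by the
unknown embedding. To deal with this, we first prescribe $\alpha_y$ and
$\beta_y$ separately, with control on $\G_y$.

\begin{lemma}\label{blocks}
Suppose that the inner product is neither ad-invariant nor cyclic. Let
$\alpha$ be a $1$-form and $\beta$ a $2$-form on $N$.
\begin{enumerate}
\item[i)] There are embeddings $y'_\epsilon:N\to\g^{40n}$, for
$\epsilon>0$, with triples $(\epsilon^2\G',\alpha,0)$, where $\G'$ does not
depend on $\epsilon$.
\item[ii)] There is a map $y'':N\to\g^{24n(2n-1)}$ with a triple of the
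form $(\G'',0,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e_1,e_2,e_3\in\g$, put
\begin{gather*}
t_1=4T(e_1,e_2,e_3),\quad t_2=4T(e_2,e_3,e_1),\quad t_3=4T(e_3,e_1,e_2),\\
J=t_1+t_2+t_3,\qquad K=t_1+t_2-2t_3 .
\end{gather*}
The trilinear form $J$ is alternating, and it is nonzero because the inner
product is not cyclic. The form $K=J-3t_3$ is nonzero because $T$ is not
alternating. So we may fix $e_1,e_2,e_3$ with $JK\neq0$.

For $f_1,f_2,f_3\in C^\infty(N)$, let $\Phi(f_1,f_2,f_3):N\to\g^4$ have the
components
\[
\sigma_1f_1e_1+\sigma_2f_2e_2+\sigma_3f_3e_3,\qquad
\sigma_i=\pm1,\quad\sigma_1\sigma_2\sigma_3=1 .
\]
Over these four choices of signs, $\sigma_i$ and $\sigma_i\sigma_j$
($i\ne j$) sum to zero. In the cubic expressions, only the terms containing
each $e_i$ once survive. Therefore
\begin{align*}
\G_\Phi&=4\textstyle\sum_i|e_i|^2df_i^2,\\
\alpha_\Phi&=(t_2-t_3)f_2f_3\,df_1+(t_3-t_1)f_3f_1\,df_2
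+(t_1-t_2)f_1f_2\,df_3,\\
\beta_\Phi&=t_1f_1\,df_2\wedge df_3+t_2f_2\,df_3\wedge df_1
+t_3f_3\,df_1\wedge df_2 .
\end{align*}
Let $\Sigma(f_1,f_2,f_3):N\to\g^{12}$ be the direct sum of the three maps
obtained from $\Phi$ by permuting its arguments cyclically. Then
\begin{equation}\label{Sigma}
\alpha_\Sigma=0,\qquad
\beta_\Sigma=J(f_1\,df_2\wedge df_3+f_2\,df_3\wedge df_1
+f_3\,df_1\wedge df_2).
\end{equation}

Choose a Whitney embedding $(x^1,\dots,x^{2n}):N\to\R^{2n}$. The forms
$dx^i$ generate $T^*N$, so we can write, with smooth coefficients,
\[
\alpha=\sum_ia_i\,dx^i,\qquad\beta=\sum_{i<j}b_{ij}\,dx^i\wedge dx^j .
\]

i) Consider one term $a\,dx$. For a constant $c$, the $1$-form and the
$2$-form of the map
\[
\Phi(\epsilon x,c,\epsilon a)\oplus\Phi(c,\epsilon x,-\epsilon a)
\]
are $c\epsilon^2K\,a\,dx$ and $-c\epsilon^2(t_1+t_2)\,dx\wedge da$. Take
$c=1/(K\epsilon^2)$, and add the summand $\Sigma(c',\epsilon x,\epsilon a)$
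with $c'=c(t_1+t_2)/J$. By \eqref{Sigma}, this cancels the $2$-form. We
obtain a map into $\g^{20}$ with forms $a\,dx$ and $0$. The constants
$c,c'$ do not enter its metric, which is $\epsilon^2$ times a fixed tensor.

Let $y'_\epsilon$ be the direct sum of these maps over the $2n$ terms. Each
$x^i$ is a linear function of $y'_\epsilon$, because the components of
$\Phi$, weighted by $\sigma_1$, add up to $4f_1e_1$. Hence $y'_\epsilon$ is
an embedding.

ii) By \eqref{Sigma}, the $2$-form of $\Sigma(u,ux^i,ux^j)$ is
$Ju^3dx^i\wedge dx^j$. Write
\[
b_{ij}=(b_{ij}^2+b_{ij}+1)+(-b_{ij}^2-1).
\]
Each summand vanishes nowhere, so it equals $Ju^3$ for a smooth function
$u$. Thus each of the $n(2n-1)$ terms of $\beta$ is obtained with $24$
copies of $\g$.
\end{proof}

\subsection{The universality theorem}
We will use Nash's theorem \cite{Na} in the following form. Every smooth
Riemannian $n$-manifold has a smooth isometric immersion into $\R^q$, with
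$q$ depending only on $n$. For compact manifolds one may take
$q=n(3n+11)/2$.

\begin{theorem}\label{universal}
For a Lie algebra $\g$ with a Euclidean inner product, the following
conditions are equivalent:
\begin{enumerate}
\item every pair $(R,\pi)$ on every compact manifold is realized in some
$\g^k$;
\item for all $n$, every pair on every compact $n$-manifold is realized in
$\g^{71n^2}$;
\item the inner product is neither ad-invariant nor cyclic.
\end{enumerate}
If they hold, then every pair on every $n$-manifold, compact or not, is
realized in $\g^k$ with a hyperregular Lagrangian
$\frac12\sum\pm|y_i|^2$, where $k$ and the signs depend only on $n$.
\end{theorem}

\begin{proof}
$[(2)\Rightarrow(1)]$ This is clear.

$[(1)\Rightarrow(3)]$ If the inner product is ad-invariant, then
$\alpha_y=0$, and \eqref{target} forces $R=0$. If it is cyclic, then
$\beta_y$ is exact by \eqref{differentials}. A realization of a
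nondegenerate $\pi$ on the $2$-torus would then give an exact area form,
which is impossible.

$[(3)\Rightarrow(2)]$ Fix a Riemannian metric $\G_0$ on $N$, and put
\[
\alpha_0=\G_0(R,\cdot),\qquad\beta_0(u,v)=-\pi(\G_0u,\G_0v).
\]
By Lemma \ref{triple}, it is enough to find, for some $\lambda>0$, an
embedding with triple
\begin{equation}\label{scaled}
(\lambda\G_0,\ \lambda\alpha_0,\ \lambda^2\beta_0).
\end{equation}
By Lemma \ref{blocks} ii), there is a map $y''$ with triple
$(\G'',0,\beta_0)$. Then $\lambda^{2/3}y''$ has triple
$(\lambda^{4/3}\G'',0,\lambda^2\beta_0)$. Since $N$ is compact, we can fix
$\lambda$ so small that $\lambda\G_0-\lambda^{4/3}\G''$ is positive
definite. Next, Lemma \ref{blocks} i) gives embeddings $y'_\epsilon$ with
triples $(\epsilon^2\G',\lambda\alpha_0,0)$. Fix $\epsilon$ so small that
\[
\G_1=\lambda\G_0-\lambda^{4/3}\G''-\epsilon^2\G'
\]
is positive definite.

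Let $(w_1,\dots,w_q)$ be an isometric immersion of $(N,\G_1)$, and let
$e\in\g$ be a unit vector. Since $[e,e]=0$, the map $w=(w_1e,\dots,w_qe)$
has triple $(\G_1,0,0)$. Hence $y'_\epsilon\oplus\lambda^{2/3}y''\oplus w$
is an embedding with triple \eqref{scaled}. The number of copies of $\g$
used is
\[
40n+24n(2n-1)+\tfrac12n(3n+11)\leq71n^2,
\]
and we set any remaining components equal to zero.

For the last assertion, take $\lambda=\epsilon=1$. Add to $y'_1\oplus y''$
two maps built like $w$. The first one comes from the metric $2\G_0$. The
second one comes from the metric $\G_0+\G'+\G''$ and takes values in copies
of $\g$ with the negative sign. The resulting triple is
$(\G_0,\alpha_0,\beta_0)$, and Lemma \ref{triple} applies.
\end{proof}

We now show that the order $n^2$ cannot be lowered, and that negative signs
are needed in the noncompact case.

\begin{proposition}\label{sharp}
Consider Euclidean Lie algebras with the Lagrangian $\frac12|y|^2$.
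\begin{enumerate}
\item[i)] If every pair on the $n$-torus is realized in a fixed algebra of
dimension $m$, then $m\geq n(n+1)/2$.
\item[ii)] There is a pair on $(0,1)\times\R^2$ which is realized in no
such algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Fix a point of the torus. By \eqref{target}, the $r$-jet of $(R,\pi)$ at
this point is a smooth function of the $(r+1)$-jet of the immersion $y$. A
pair has $n(n+1)/2$ components, and all $r$-jets must be attained. By
Sard's theorem,
\[
m\binom{n+r+1}{n}\geq\frac{n(n+1)}2\binom{n+r}{n}.
\]
The ratio of the binomial coefficients tends to $1$ as $r\to\infty$.

ii) Use coordinates $(r,p,q)$, and put
\[
Y=p\,\partial_q-q\,\partial_p,\qquad R=Y/r,\qquad\pi=\partial_r\wedge Y .
\]
Suppose that $y$ realizes this pair. Choose $C>0$ with
$|T(u,v,w)|\leq C|u||v||w|$. Norms on $N$ and the map $\sharp$ will refer
to $\G_y$.

We work at a point of the axis $p=q=0$. There $R$ and $\pi$ vanish, so no
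derivatives of $\G_y$ appear when we differentiate \eqref{target}. Let
$\theta$ be the $1$-form with constant coefficients which equals
$\G_y(\partial_r,\cdot)/|\partial_r|^2$ at this point. Then
$\pi(\theta,dp)=-q$, $\pi(dq,\theta)=-p$ and $\pi(dp,dq)=0$. By
\eqref{target} and \eqref{differentials},
\[
|dp|^2+|dq|^2=d\beta_y(\theta^\sharp,dp^\sharp,dq^\sharp)
\leq3C\,|dp|\,|dq|/|\partial_r| .
\]
Thus $|\partial_r|\leq3C/2$. So the axis has finite length, and $y$ is
bounded on it. On the other hand, the same equations give
\[
\frac{|\partial_p|^2+|\partial_q|^2}{r}=d\alpha_y(\partial_p,\partial_q)
\leq6C\,|y|\,|\partial_p|\,|\partial_q| .
\]
Hence $|y|\geq1/(3Cr)$ on the axis, which is a contradiction as $r\to0$.
\end{proof}

\section{Examples}

\subsection{A singular Lagrangian with a time-dependent nonlinear
constraint}
On the jet bundle of $\R\times\R^3\to\R$, take coordinates $(t,x_1,x_2,z)$
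on the base and write $v=(\dot x_1,\dot x_2)$. Consider the following
system of Appell type:
\[
L=\tfrac12|v|^2-gz,\qquad\B=\{\dot z=a(t)|v|,\ v\neq0\}.
\]
Here $L$ is singular and, for $a\not\equiv0$, the constraint is nonlinear.
The Hessian restricts to $dv_1^2+dv_2^2$, so the system is regular. The
space $D_b$ is spanned by $\partial_t$ and the vectors
$\partial_{x_i}+(av_i/|v|)\partial_z$. Extend these vectors with constant
coefficients. The corresponding functions $\widehat X$ are
$s-\frac12|v|^2-gz$ and $v_i$. Then \eqref{relations} yields
\begin{gather*}
\{x_i,v_j\}_{nh}=\delta_{ij},\qquad\{z,v_j\}_{nh}=av_j/|v|,\qquad
\{v_1,v_2\}_{nh}=0,\\
\dot v_j=\{v_j,s\}_{nh}=-gav_j/|v| .
\end{gather*}
By Proposition \ref{jacobi}, the Jacobi identity holds only if $a\equiv0$.

\subsection{Quadratic equations as Suslov problems}
Let $Q:\R^n\times\R^n\to\R^n$ be symmetric and bilinear, with
$\langle Q(y,y),y\rangle=0$. Tao \cite{Ta2} showed that the equation
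$\dot y=Q(y,y)$ embeds in the Euler equations of an ideal fluid. Using a
similar polarization, define a skew-symmetric bracket on $D=\R^n$ by
\[
\langle x,[y,z]_D\rangle=\tfrac23\big(\langle Q(x,y),z\rangle
-\langle Q(x,z),y\rangle\big).
\]
Since $\langle Q(y,y),z\rangle+2\langle Q(y,z),y\rangle=0$, we have
$\langle y,[y,z]_D\rangle=\langle Q(y,y),z\rangle$. By Theorem \ref{skew}
and \eqref{LdAloc}, $\dot y=Q(y,y)$ is the reduced nonholonomic equation of
a left-invariant metric on $SO(n+1)$ with the linear constraint $\pp$. So
every homogeneous quadratic system with a positive definite quadratic first
integral is a Suslov problem, for a suitable inertia operator.

\subsection{Systems of rigid bodies}
Let $\g=\so(3)\cong\R^3$, with the inner product defined by an inertia
tensor $I$ with principal moments $I_1,I_2,I_3>0$. Then
$T(x,y,z)=Ix\cdot(y\times z)$. On the cyclic permutations of a positively
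oriented principal frame, $T$ takes the values $I_1,I_2,I_3$. Hence the
inner product is never cyclic, and it is ad-invariant only if
$I_1=I_2=I_3$.

Now take $71n^2$ identical non-spherical free rigid bodies. By Theorem
\ref{universal}, any flow on any compact $n$-manifold is smoothly conjugate
to the evolution of their angular velocities under a suitable constraint.
The constraint can be chosen so that, in addition, the bracket of
observables is given by any prescribed bivector field.

\section{Conclusions and future work}

We have determined which brackets arise in nonholonomic mechanics on Lie
affgebroids:
\begin{itemize}
\item Every regular system is governed by an almost aff-Poisson bracket,
with no further assumption on the Lagrangian or on the constraints.
\item Affine constraints give exactly the brackets which satisfy
\eqref{conditions}, and linear constraints with mechanical Lagrangians give
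all skew-symmetric algebroids.
\item Nonlinear constraints give all almost aff-Poisson brackets and all
Hamiltonian sections. Over compact manifolds, copies of a Euclidean Lie
algebra suffice exactly when it is neither ad-invariant nor cyclic.
\end{itemize}

We have not tried to optimize the constant $71$, nor the dimension of the
group in Theorem \ref{skew}. It would also be interesting to know which
skew-symmetric algebroids are nonholonomic restrictions along a projection
that preserves the anchor.

\end{document}
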